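# Infinitely many local symmetric algebras with the same stable module category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derived equivalent local algebras are isomorphic. We show that the corresponding statement for stable equivalences of Morita type fails over every field, even for symmetric algebras. In characteristic zero we give infinitely many pairwise non-isomorphic local symmetric algebras of dimension 12 that are all stably equivalent of Morita type. There are such families of dimension 20 over every field of characteristic $p$ that is not algebraic over $\mathbb F_p$. Thus one stable class of symmetric algebras can contain infinitely many derived classes.

## 1. Introduction

Algebras are finite-dimensional over a field $k$, and *local* means $B/\operatorname{rad}B=k$. We write $B'\sim B$ if $B'$ and $B$ are *stably equivalent of Morita type*. This means that there are bimodules ${}_{B'}M_B$ and ${}_BM'_{B'}$, projective on each side, such that
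$$M\otimes_BM'\cong B'\oplus(\text{projective bimodule}),\qquad M'\otimes_{B'}M\cong B\oplus(\text{projective bimodule}).$$

Derived equivalent self-injective algebras are stably equivalent of Morita type [Ri]. Derived equivalent local algebras are Morita equivalent, hence isomorphic [RZ, Corollary 2.13]. We consider three forms of the problem of how far the converse to Rickard's theorem holds.

1. Are local symmetric algebras that are stably equivalent of Morita type isomorphic?
2. In characteristic zero, are connected non-simple symmetric algebras that are stably equivalent of Morita type derived equivalent?
3. Does a stable class of connected non-simple symmetric algebras contain only finitely many derived classes?

### Previous results

Over algebraically closed fields, the stable and derived classifications agree for several classes:

- representation-finite self-injective algebras (Asashiba [As]);
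- weakly symmetric algebras of domestic type (Zhou–Zimmermann [ZZ]);
- symmetric special biserial algebras with at most one non-uniserial indecomposable projective (Snashall–Taillefer [ST]);
- most recently, all Brauer graph algebras (Li–Chen–Liu–Xing [LCLX]).

They do not agree in general. The principal 2-block of $Sz(8)$ and the group algebra of a Sylow normaliser are stably but not derived equivalent (Broué [Br]). Examples of this kind are pairs of non-local algebras in positive characteristic.

Dugas [Du] constructed stable *auto*-equivalences of local symmetric algebras that do not come from derived equivalences, and Li–Liu [LL] generalised his construction. Passing to endomorphism algebras of generators gives stable equivalences between different algebras [LX, CPX], but for non-projective generators these algebras are neither local nor self-injective. In the opposite direction, Chen–Pan–Xi [CPX] found infinitely many derived equivalent algebras of the same dimension that are pairwise not stably equivalent of Morita type.

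I know of no earlier answer to any of the three questions.

### New results

All three answers are negative.

**Theorem A.** *Let $k$ be any field. For $t\in k$, let $B_t$ be the algebra generated by $x,y,z$ with relations*
$$x^2=t\,zxy,\qquad y^2=(t+1)\,zyx,\qquad xyx=yxy,$$
$$z^2=0,\qquad zx=yz,\qquad zy=xz.$$

1. *$B_t$ is local and symmetric, of dimension 12.*
2. *$B_t\sim B_{t+1}$ for all $t$.*
3. *$B_s$ and $B_t$ are derived equivalent if and only if they are isomorphic, if and only if $s=t$ or $s+t=-1$.*

*In characteristic zero, therefore, $B_0,B_1,B_2,\dots$ are all stably equivalent of Morita type, and no two are derived equivalent.*

**Theorem B.** *In each of the following cases there is a family of pairwise non-isomorphic local symmetric $k$-algebras that are all stably equivalent of Morita type.*

1. *For every field $k$, a family with two members.*
2. *For every infinite field $k$ and every $n$, a family with $n$ members, of dimension 20.*
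3. *For every field $k$ of characteristic $p$ that is not algebraic over $\mathbb F_p$, an infinite family, of dimension 20.*

### Method

Snashall and Taillefer [ST] separate algebras by carrying Hochschild cohomology and Külshammer invariants across a stable equivalence. The latter are built from power maps and a symmetrising form. We use the same kind of transport to construct equivalences.

We deform a graded algebra $A$ by Hochschild 2-cocycles and measure each deformation by a cubic power map $u\mapsto\tau(u^3)$. A Dugas twist of $A$ carries each deformation to a stably equivalent one. A trace computation shows that it acts on the cubic values by a reflection. Two such reflections can generate an infinite group.

The use of traces on a bimodule follows the transfer method of [LZZ]. Pan [Pa] recently compared the marked deformations of algebras that are stably equivalent of Morita type. We need a filtered version over $k$, and prove it directly by the usual Hochschild obstruction argument. Apart from standard facts, the only result we quote is [RZ, Corollary 2.13].

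**Notation.** Put $D=\operatorname{Hom}_k(-,k)$. If $S$ is symmetric and $P$ is a finitely generated projective right $S$-module, then $\operatorname{Hom}_S(P,S)\cong DP$. This gives natural isomorphisms
$$\operatorname{End}_S(P)\cong P\otimes_SDP,\qquad D(P\otimes_SV)\cong DV\otimes_SDP. \tag{1}$$

## 2. Lifts and their cubic traces

In Sections 2–4, $A=A_0\oplus\dots\oplus A_4$ is a graded algebra generated by $A_1$, with $A_0=k$. We assume it has a symmetrising form $\tau$ that vanishes on $A_i$ for $i<4$. Thus $A_4=k\sigma$ with $\tau(\sigma)=1$.

A **lift** of $A$ is a local algebra $B$ with radical $J$, together with

- an identification of graded algebras $\bigoplus_iJ^i/J^{i+1}=A$, and
- a symmetrising form $\tau_B$ that agrees with $\tau$ on $J^4=A_4$.

Let $P$ be a graded free right $A$-module with homogeneous basis $m_1,\dots,m_r$ of degrees $d_1,\dots,d_r$. Identify $\operatorname{End}_A(P)$ with $\operatorname{Mat}_r(A)$. Filter $\operatorname{Mat}_r(B)$ by
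$$F^j=\{(b_{il}) : b_{il}\in J^{\,j+d_l-d_i}\},$$
where $J^m=B$ for $m\le0$. This filtration is finite and multiplicative, and its associated graded algebra is $\operatorname{End}_A(P)$. We call the image of an element of $F^j$ in $F^j/F^{j+1}$ its *symbol*.

The trace form $\tau_B\circ\operatorname{tr}$ vanishes on $F^5$. On $F^4$ it equals $\tau\circ\operatorname{tr}$ of the symbol.

Let $U\in\operatorname{End}_A(P)$ have degree one and square zero. Choose $\tilde U\in F^1$ with symbol $U$, and put
$$\kappa_B(P,U)=\tau_B(\operatorname{tr}\tilde U^3).$$

**Lemma 2.1.** *This scalar is independent of $\tilde U$ and of the basis. It is additive on short exact sequences of pairs $(P,U)$.*

*Proof.* Since $U^2=0$, we have $\tilde U^2\in F^3$. Replace $\tilde U$ by $\tilde U+H$ with $H\in F^2$. The terms involving $H$ at least twice lie in $F^5$. The terms involving it once contribute $3\tau_B(\operatorname{tr}\tilde U^2H)$, which is zero because $\tilde U^2H\in F^5$.

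After reordering, a homogeneous change of basis lifts to a unit of $F^0$, because $F^1$ is nilpotent. Conjugation by this unit preserves the trace form.

For a short exact sequence, choose a basis in which $U$ is block triangular, and take $\tilde U$ block triangular. ∎

For $u\in A_1$ with $u^2=0$, let $\kappa_B(u)$ be the value for left multiplication by $u$ on $A$. Thus
$$\tilde u^3=\kappa_B(u)\,\sigma\quad\text{for every }\tilde u\in J\text{ with symbol }u.$$

## 3. The twist bimodule

Call a non-zero element $x\in A_1$ **spherical** if $x^2=0$ and, for $E=k\oplus kx$, the graded $E$-bimodule $A$ is the direct sum of two shifted copies of $E$ and a free bimodule.

Fix a spherical $x$. Then $A$ is free over $E$ on each side. Define graded $A$-bimodules
$$T=A\otimes_EA,\qquad M=\ker(\mu:T\to A),$$
where $\mu$ is multiplication. Both are free on each side. The bimodule $M$ gives Dugas's spherical stable twist [Du], up to a syzygy. We prove the properties we need.

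**Lemma 3.1.** *The action maps $\rho:A\to\operatorname{End}(M_A)$ and $A^{\mathrm{op}}\to\operatorname{End}({}_AM)$ are injective, and their cokernels are free bimodules. Moreover,*
$$\tau(\operatorname{tr}\rho(a))=-\tau(a)\qquad(a\in A). \tag{2}$$

*Proof.* Unadorned tensor products in this proof are over $A$. Since $A$ and $E$ are symmetric, (1) gives $DT\cong T$.

The complexes $T\to A$ and $DA\to DT$ split on each side. Their tensor product
$$T\otimes DA\longrightarrow(T\otimes DT)\oplus(A\otimes DA)\longrightarrow A\otimes DT$$
therefore has homology only in the middle, equal to $M\otimes DM$.

Under $DT\cong T$, the component $\mu\otimes1$ of the second map becomes
$$A\otimes_EA\otimes_EA\to A\otimes_EA,\qquad a\otimes b\otimes c\mapsto ab\otimes c.$$
It has the bimodule section $a\otimes c\mapsto a\otimes1\otimes c$. By (1), its dual is the component $1\otimes D\mu$ of the first map. So the second map is split surjective and the first is split injective. Hence
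$$(T\otimes T)\oplus A\cong T\oplus T\oplus(M\otimes DM).$$
Since $x$ is spherical, $T\otimes T=A\otimes_EA\otimes_EA\cong T\oplus T\oplus(\text{free})$. The Krull–Schmidt theorem gives
$$\operatorname{End}(M_A)\cong M\otimes DM\cong A\oplus(\text{free}). \tag{3}$$

A right $E$-basis of $A$ gives a right $A$-basis of $T$. In this basis, left multiplication by $a$ has entries in $E$, and $\tau(E)=0$. Additivity of traces on $0\to M\to T\to A\to0$ now proves (2).

By (2), the form $(f,g)\mapsto\tau(\operatorname{tr}fg)$ pulls back along $\rho$ to a non-degenerate form. Thus $\rho$ is injective, and $\operatorname{End}(M_A)=\rho(A)\oplus\rho(A)^\perp$ as bimodules. By (3) and Krull–Schmidt, $\rho(A)^\perp$ is free.

The same argument for $A^{\mathrm{op}}$ treats the other action map. ∎

The two cokernels are graded, and $A\otimes_kA^{\mathrm{op}}$ is local, so they have homogeneous bases.

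## 4. The reflection theorem

**Theorem 4.1.** *Let $x$ be spherical and let $B$ be a lift of $A$. There is a lift $B'$ with $B'\sim B$ such that, for every $u\in A_1$ with $u^2=0$,*
$$\kappa_{B'}(u)=\kappa_B(u)-\kappa_B(T,u), \tag{4}$$
*where $u$ acts on $T$ from the left.*

*Suppose also that $B$ has a $\mathbb Z$-grading, called weight, for which $J$ and $x\in J/J^2$ are homogeneous. Then $B'$ can be chosen with a weight grading that induces the same weight grading on $A$.*

*Proof.* Choose a homogeneous basis $m_1,\dots,m_r$ of $M_A$, and filter $\operatorname{Mat}_r(B)$ as in Section 2. Its associated graded algebra is $C=\operatorname{End}(M_A)$. We construct $B'$ as a subalgebra of $\operatorname{Mat}_r(B)$.

**Step 1: lifting the subalgebra $\rho(A)$.** Consider linear maps $s:A\to\operatorname{Mat}_r(B)$ such that, for $a\in A_i$, the element $s(a)$ lies in $F^i$ and has symbol $\rho(a)$. Since $\rho$ is injective, $s$ is injective and $s(A)\cap F^m=s(A_{\ge m})$.

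We show that for each $n\ge1$ there is such an $s$ with
$$s(A_i)\,s(A_j)\subseteq s(A)+F^{i+j+n}\quad\text{for all }i,j. \tag{$5_n$}$$
Every $s$ satisfies $(5_1)$. Suppose that $s$ satisfies $(5_n)$. Choose bilinear maps $*$ and $e$ with
$$s(a)s(b)=s(a*b)+e(a,b),\qquad e(A_i,A_j)\subseteq F^{i+j+n}.$$
Comparing symbols gives $a*b\in ab+A_{>i+j}$ for $a\in A_i$ and $b\in A_j$. Taking the symbol of $e(a,b)$ modulo $\rho(A)$ defines a bilinear map $f:A\times A\to C/\rho(A)$ of degree $n$.

Associativity in $\operatorname{Mat}_r(B)$ gives
$$e(a*b,c)+e(a,b)s(c)-e(a,b*c)-s(a)e(b,c)\in s(A).$$
Taking symbols, we see that $f$ is a Hochschild 2-cocycle.

By Lemma 3.1, $C/\rho(A)$ is free over the self-injective algebra $A\otimes_kA^{\mathrm{op}}$. It is therefore injective, so $HH^2(A,C/\rho(A))=0$. Hence
$$f(a,b)=a\,g(b)-g(ab)+g(a)\,b$$
for a linear map $g$, which we may take homogeneous of degree $n$.

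Lift $g$ to a linear map $\tilde g$ with $\tilde g(A_i)\subseteq F^{i+n}$, and put $s'=s-\tilde g$. Then
$$s'(a)s'(b)-s'(a*b)=e(a,b)-s(a)\tilde g(b)+\tilde g(a*b)-\tilde g(a)s(b)+\tilde g(a)\tilde g(b).$$
This element lies in $F^{i+j+n}$, and its symbol lies in $\rho(A)$. So $s'$ satisfies $(5_{n+1})$.

The filtration is finite, so we eventually obtain $s$ for which $B'=s(A)$ is closed under multiplication. It contains the unipotent element $s(1)$, and therefore contains $1$.

In the weighted case, choose the basis of $M$ homogeneous for weight too. All the maps $s,*,e,g,\tilde g$ can then be chosen to preserve weight. This gives the required grading of $B'$.

**Step 2: $B'$ is a lift.** The filtration $B'\cap F^i$ has associated graded algebra $A$. Since $A_0=k$ and $A_1$ generates $A$, the algebra $B'$ is local and this is its radical filtration.

Put $\tau_{B'}=-\tau_B\circ\operatorname{tr}$. This is a trace form, and $\tau_{B'}(s(\sigma))=1$ by (2). Suppose $b\in B'\cap F^i$ has non-zero symbol $\rho(a)$. Choose $a'\in A_{4-i}$ with $aa'=\sigma$. Then $b\,s(a')=s(\sigma)$. So $\tau_{B'}$ is non-degenerate.

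**Step 3: $B'\sim B$.** The column space $\tilde M=\bigoplus_im_iB$ is a $B'$-$B$-bimodule. With the filtration $\bigoplus_im_iJ^{j-d_i}$, its associated graded bimodule is $M$.

We use the following standard fact. If the associated graded module of a finitely filtered module is free on a homogeneous basis, then any lift of that basis is a basis, and the filtration is the one determined by its degrees.

It follows that $\tilde M$ is free on each side. It also follows that its two one-sided endomorphism algebras have associated graded algebras $\operatorname{End}(M_A)$ and $\operatorname{End}({}_AM)$. The action maps
$$B'\to\operatorname{End}(\tilde M_B),\qquad B^{\mathrm{op}}\to\operatorname{End}({}_{B'}\tilde M)$$
induce the injective maps of Lemma 3.1. Hence they are injective, and their cokernels have free associated graded bimodules.

By the same fact, these cokernels are free bimodules, so both maps split. Using (1) and its left-handed version, we get
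$$\tilde M\otimes_BD\tilde M\cong B'\oplus(\text{free}),\qquad D\tilde M\otimes_{B'}\tilde M\cong B\oplus(\text{free}).$$
Since $B$ and $B'$ are symmetric, $D\tilde M$ is also free on each side. Thus $B'\sim B$.

**Step 4: the formula.** The matrix $s(u)$ has symbol $\rho(u)$. Therefore
$$\kappa_{B'}(u)=-\tau_B(\operatorname{tr}s(u)^3)=-\kappa_B(M,u).$$
Applying Lemma 2.1 to $0\to M\to T\to A\to0$ gives (4). ∎

We now make (4) explicit. For square-zero $u,v\in A_1$, a *$(u,v)$-bimodule* is a graded bimodule over $k[u]/(u^2)$ on the left and $k[v]/(v^2)$ on the right.

A *band on $V$ with operator $L\in GL(V)$* is a $(u,v)$-bimodule $V\oplus Vv$ in which $V$ lies in a single degree, right multiplication by $v$ is injective on $V$, and
$$uw=(Lw)v\qquad(w\in V).$$
Its $k$-dual is a $(v,u)$-band whose operator is the transpose of $L^{-1}$. The dual of a free bimodule is free.

Given a decomposition of the $(u,v)$-bimodule $A$ into a free bimodule and bands with operators $L_i$, put
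$$c(u,v)=\sum_i\operatorname{tr}(L_i^3).$$
For spherical $x$ we have $c(x,x)=2$.

**Corollary 4.2.** *If the $(u,x)$-bimodule $A$ has such a decomposition, then*
$$\kappa_{B'}(u)=\kappa_B(u)-c(u,x)\,\kappa_B(x).$$

*Proof.* Apply $-\otimes_EA$ to the decomposition. On the summand of $T$ coming from a free bimodule of rank one, $u$ has matrix $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. This contributes $0$ to $\kappa_B(T,u)$. On the summand coming from a band, $u$ has matrix $Lx$. This lifts to $L\tilde x$ and contributes $\operatorname{tr}(L^3)\kappa_B(x)$. ∎

## 5. Algebras with two spherical elements

Let
$$N=k\langle x,y\rangle/(x^2,\ y^2,\ xyx-yxy)$$
be the nil-Coxeter algebra of $S_3$. It is graded by length and has basis $1,x,y,xy,yx,xyx$.

Let $W$ be a vector space of dimension $d\ge0$, placed in degree one, and let $Q\in GL(W)$. **For Theorem A only $W=0$ is needed.**

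Let $R$ be the quotient of the right $N$-module $W\otimes_kN$ by the relations $wyx=(Qw)xy$ for $w\in W$. Then
$$R=W\oplus Wx\oplus Wy\oplus Wxy$$
has dimension $4d$. Define right $N$-linear left actions of $x$ and $y$ on $R$ by
$$x\cdot w=(Qw)y,\qquad y\cdot w=wx\qquad(w\in W).$$
They are well defined because the relations have degree 3 and $R_4=0$. Both have square zero, and all words of length three act as zero. So $R$ is an $N$-bimodule.

Let $\Lambda=N\oplus R$ with $R^2=0$, and let
$$A=A(Q)=\Lambda\oplus D\Lambda$$
be its trivial extension. Thus $(D\Lambda)^2=0$ and $(afb)(c)=f(bca)$ for $a,b,c\in\Lambda$ and $f\in D\Lambda$. Place $D(\Lambda_i)$ in degree $4-i$. Then $A$ is graded of dimension $12+8d$, with symmetrising form $\tau(a+f)=f(1)$.

For a basis element $n$ of $N$, let $n^*\in D\Lambda$ be its coordinate function, extended by zero on $R$. Put $z=(xyx)^*\in A_1$. Direct evaluation gives
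$$zx=yz=(yx)^*,\quad zy=xz=(xy)^*,\quad zxy=x^*,\quad zyx=y^*,\quad zxyx=\sigma. \tag{6}$$

**Lemma 5.1.** *The algebra $A$ is generated by $A_1$, the elements $x$ and $y$ are spherical, and*
$$c(x,y)=2+\operatorname{tr}\big((1+Q^3)^2\big),\qquad c(y,x)=2+\operatorname{tr}\big((1+Q^{-3})^2\big).$$

*Proof.* We have $xwx=(Q^2w)xy$ and $ywy=wxy$. So the $(x,x)$-bimodule $\Lambda$ is the direct sum of $k\oplus kx$ and the free bimodule on $ky\oplus W$. The same holds with $x$ and $y$ exchanged. Adding the dual decompositions shows that $x$ and $y$ are spherical. We also obtain
$$x\Lambda_1x=\Lambda_3=y\Lambda_1y. \tag{7}$$

The $(x,x)$-bimodule $D\Lambda$ is generated by $D(\Lambda_3)\subseteq A_1$ and $x^*=zxy$. Since $\Lambda_1$ generates $\Lambda$, it follows that $A_1$ generates $A$.

As an $(x,y)$-bimodule, and also as a $(y,x)$-bimodule, $\Lambda$ is the direct sum of the free bimodule on $1$ and three bands:

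| Bimodule | Band on | Identity | Operator |
|---|---|---|---|
| $(x,y)$ | $k\,yx$ | $x\cdot yx=yx\cdot y$ | $1$ |
| $(x,y)$ | $W$ | $x\cdot w=(Qw)\cdot y$ | $Q$ |
| $(x,y)$ | $Wx$ | $x\cdot wx=(Q^2w)x\cdot y$ | $Q^2$ |
| $(y,x)$ | $k\,xy$ | $y\cdot xy=xy\cdot x$ | $1$ |
| $(y,x)$ | $W$ | $y\cdot w=w\cdot x$ | $1_W$ |
| $(y,x)$ | $Wy$ | $y\cdot wy=(Q^{-1}w)y\cdot x$ | $Q^{-1}$ |

The $(x,y)$-bimodule $D\Lambda$ is dual to the $(y,x)$-bimodule $\Lambda$. Hence
$$c(x,y)=(1+\operatorname{tr}Q^3+\operatorname{tr}Q^6)+(1+d+\operatorname{tr}Q^3).$$
The operators for $c(y,x)$ are the inverses of these, up to transposition. ∎

Call $(\kappa_B(x),\kappa_B(y))\in k^2$ the **type** of a lift $B$. Corollary 4.2, applied to $x$ and to $y$, gives the following.

**Proposition 5.2.** *A lift of type $(a,b)$ is stably equivalent of Morita type to lifts of types*
$$r_x(a,b)=(-a,\ b-c(y,x)\,a)\qquad\text{and}\qquad r_y(a,b)=(a-c(x,y)\,b,\ -b).$$

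**Lemma 5.3.** *Every $(a,b)\in k^2$ is the type of a lift $B(a,b)$.*

*Proof.* Put $\xi(p)=\tau(x^*p)$ and $\eta(p)=\tau(y^*p)$. These linear forms vanish on $A_i$ for $i\ne1$. Define a new product on the vector space $A$ by
$$p\circ q=pq+a\,\xi(p)\xi(q)\,x^*+b\,\eta(p)\eta(q)\,y^*.$$
The element $1$ is still an identity. For $p,q,r$ of positive degree, both $(p\circ q)\circ r$ and $p\circ(q\circ r)$ equal
$$pqr+\big(a\,\xi(p)\xi(q)\xi(r)+b\,\eta(p)\eta(q)\eta(r)\big)\sigma.$$
So the product is associative.

The filtration by the spaces $A_{\ge i}$ has associated graded algebra $A$, so it is the radical filtration. Since $\tau(p\circ q)=\tau(pq)$, the form $\tau$ is still symmetrising. Finally, $x\circ x\circ x=a\sigma$ and $y\circ y\circ y=b\sigma$. ∎

**Lemma 5.4.** *If lifts of types $(a,b)$ and $(a',b')$ are isomorphic as algebras, then $(a',b')$ is a non-zero multiple of $(a,b)$ or of $(b,a)$.*

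*Proof.* We first show that every spherical $u$ is a multiple of $x$ or $y$. Write
$$u=\alpha x+\beta y+w+f,\qquad w\in W,\quad f\in D(\Lambda_3).$$
The image of $u^2$ in the quotient $N$ is $\alpha\beta(xy+yx)$, so $\alpha\beta=0$.

Suppose $\alpha=\beta=0$. Then $uz=0$, because $z$ vanishes on the ideal $R$. Since $A$ is free as a left $k[u]/(u^2)$-module, we get $z\in uA\cap A_1=ku$. Thus $u\in D\Lambda$ and $uAu=0$. This is impossible, since $\dim A>4$ forces the $(u,u)$-bimodule $A$ to have a non-zero free summand.

Suppose $\alpha\ne0$ and $\beta=0$. The image of $u^2$ in $\Lambda$ is $\alpha((Qw)y+wx)$, so $w=0$. Then $xf+fx=0$. Evaluating at $xv$ with $v\in\Lambda_1$ gives $f(xvx)=0$, so $f=0$ by (7). The case $\beta\neq0$ is the same, using $yw+wy=wx+wy$.

Now an isomorphism $B\to B'$ induces a graded automorphism $g$ of $A$. By what we have just proved, $(gx,gy)$ equals $(\lambda x,\nu y)$ or $(\lambda y,\nu x)$ for some $\lambda,\nu\in k^\times$. The relation $xyx=yxy\ne0$ forces $\lambda=\nu$.

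Write $g\sigma=\gamma\sigma$. Applying the isomorphism to $\tilde u^3=\kappa_B(u)\sigma$ gives $\kappa_{B'}(gu)=\gamma\,\kappa_B(u)$ for $u=x,y$. So $(a',b')$ is $\gamma\lambda^{-3}$ times $(a,b)$ or $(b,a)$. ∎

## 6. Proof of Theorem A

Take $W=0$. Then $A=N\oplus zN$ has dimension 12, and $c(x,y)=c(y,x)=2$.

By (6), the generators $x,y,z$ of $B(a,b)$ satisfy
$$x^2=a\,zxy,\quad y^2=b\,zyx,\quad xyx=yxy,\quad z^2=0,\quad zx=yz,\quad zy=xz. \tag{8}$$
Let $S$ be the algebra presented by (8). Then $zS$ is an ideal of square zero, $S/zS\cong N$, and $zS$ is a cyclic right $N$-module. So $\dim S\le12$, and (8) is a presentation of $B(a,b)$. In particular $B_t=B(t,t+1)$, which proves part 1.

The relations (8) are homogeneous when $x,y$ have weight 1 and $z$ has weight 0. In $A$, the space $N_j$ has degree $j$ and weight $j$, while $zN_j$ has degree $j+1$ and weight $j$.

**Lemma 6.1.** *Let $B'$ be a lift with a weight grading that induces this weight grading on $A$. If $B'$ has type $(a,b)$, then $B'\cong B(a,b)$.*

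*Proof.* Choose generators $X,Y,Z$ of $B'$, homogeneous for weight, with symbols $x,y,z$. An element of $\operatorname{rad}^iB'$ of weight $j$ is zero if $i\ge j+2$. Hence
$$Z^2=0,\qquad ZX=YZ,\qquad ZY=XZ,$$
and every word containing $Z$ twice is zero.

The elements $X^2$ and $Y^2$ lie in $\operatorname{rad}^3B'$ and have weight 2. So
$$X^2=\alpha\,ZXY+\alpha'ZYX,\qquad Y^2=\beta\,ZYX+\beta'ZXY.$$
In particular $ZX^2=ZY^2=0$. Replace $X$ by $X-\alpha'ZY$ and $Y$ by $Y-\beta'ZX$. This does not change words containing $Z$. Since
$$X\cdot ZY+ZY\cdot X=ZYX,\qquad Y\cdot ZX+ZX\cdot Y=ZXY,$$
it makes $\alpha'=\beta'=0$. Now $X^3=\alpha\sigma$ and $Y^3=\beta\sigma$, so $(\alpha,\beta)=(a,b)$.

Finally, $XYX-YXY\in\operatorname{rad}^4B'=k\sigma$. We have $X^2Y=aZXY^2=0$ and $Y^2X=bZYX^2=0$. Therefore
$$\tau_{B'}(XYX-YXY)=\tau_{B'}(X^2Y-Y^2X)=0,$$
and $XYX=YXY$. All the relations (8) hold, and both algebras have dimension 12. ∎

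The weighted form of Theorem 4.1, Corollary 4.2 and Lemma 6.1 give
$$B(a,b)\sim B(-a,\ b-2a).$$
For $(a,b)=(t,t+1)$ this says that $B_t\sim B_{-t}$.

Exchanging $x$ with $y$ and replacing $z$ by $-z$ gives $B(a,b)\cong B(-b,-a)$. So $B_t\cong B_{-1-t}$. Consequently
$$B_t\cong B_{-1-t}\sim B_{t+1},$$
which proves part 2.

If $B_s\cong B_t$, then by Lemma 5.4 the pair $(s,s+1)$ is proportional to $(t,t+1)$ or to $(t+1,t)$. These cases give $s=t$ and $s+t=-1$ respectively. The converse was just shown. Since derived equivalent local algebras are isomorphic [RZ], part 3 follows. ∎

## 7. Proof of Theorem B

**Part 1.** If $\operatorname{char}k\ne2$, take $B_0$ and $B_1$.

If $\operatorname{char}k=2$, take $d=3$ and let $Q$ be the companion matrix of $X^3+X+1$. Then $1+Q^{-3}=Q^{-2}$ and $\operatorname{tr}Q^{-1}=1$. Therefore
$$c(y,x)=\operatorname{tr}Q^{-4}=(\operatorname{tr}Q^{-1})^4=1.$$
By Proposition 5.2, the 36-dimensional algebra $B(1,0)$ is stably equivalent of Morita type to a lift of type $(1,1)$. By Lemma 5.4, these two algebras are not isomorphic.

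**Parts 2 and 3.** Take $d=1$ and $Q=q\in k^\times$, so that $\dim A=20$. Put
$$c=c(x,y)=q^6+2q^3+3,\qquad c'=c(y,x)=q^{-6}+2q^{-3}+3.$$
The composite $r_yr_x$ has matrix
$$G=\begin{pmatrix}cc'-1&-c\\ c'&-1\end{pmatrix}.$$
Its determinant is 1 and its trace is
$$cc'-2=3q^6+8q^3+12+8q^{-3}+3q^{-6}. \tag{9}$$
This Laurent polynomial is non-constant in every characteristic. Let $\theta^{\pm1}$ be the eigenvalues of $G$ in an algebraic closure of $k$.

Put $v=(1,0)$. By Proposition 5.2, for every $j\ge0$ there is a lift of type $G^jv$ that is stably equivalent of Morita type to $B(1,0)$. Suppose that
$$c'\ne0\qquad\text{and}\qquad\theta^{2j}\ne1\ \text{ for }1\le j<2n. \tag{10}$$
The first condition says that $v$ is not an eigenvector of $G$. By the second, $G^j$ has the same two eigenlines as $G$ for $1\le j<2n$. So the vectors $G^jv$ with $0\le j<2n$ define $2n$ distinct points of $\mathbb P^1(k)$.

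By Lemma 5.4, each isomorphism class accounts for at most two of these points. We obtain at least $n$ isomorphism classes.

Since (9) is non-constant, condition (10) excludes only finitely many $q$ for each $n$. This proves part 2.

If $q$ is transcendental over $\mathbb F_p$, then $c'\ne0$ and $\theta+\theta^{-1}$ is transcendental. So $\theta$ is not a root of unity, and (10) holds for all $n$. This proves part 3. ∎

## 8. Scope of the results

The stable Grothendieck group of a local symmetric algebra $B$ is $\mathbb Z/(\dim B)$. So all local symmetric algebras in one stable class have the same dimension, and over a finite field there are only finitely many of them. Theorems A and B therefore decide whether infinite local families exist over every field except the infinite algebraic extensions of finite fields. Over those fields we obtain arbitrarily large finite families in dimension 20, but we do not obtain an infinite one.

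We have shown that $B_s\sim B_t$ whenever $s\in\pm t+\mathbb Z$. We do not claim the converse.
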